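\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Bt}{B}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Mahler measures of $K3$ surfaces at all parameters]{Mahler measures of three families of $K3$ surfaces at all complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samart related the Mahler measures of three families of $K3$ surfaces to the elliptic trilogarithm for parameters on certain real half-lines. We evaluate these Mahler measures at every complex parameter. A trilogarithm formula holds everywhere for the first family, and precisely outside an explicit bounded domain for each of the other two. Inside these domains we obtain a single integral for one family and a hypergeometric series for the quartics $x^4+y^4+z^4+1+kxyz$. We also prove that no algebraic expression in elliptic trilogarithms of holomorphic families represents the Mahler measure there.
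\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}
Let $\Li_m(z)=\sum_{n\geq1}z^n/n^m$. The single-valued trilogarithm is given for $|z|\leq 1$ by
\[
\LL_3(z)=\Re\Bigl(\Li_3(z)-\log|z|\Li_2(z)+\tfrac13\log^2|z|\Li_1(z)\Bigr),
\]
and elsewhere by $\LL_3(z)=\LL_3(1/z)$. Put $J_3(z)=\log^2|z|\log|1-z|$. To an elliptic curve $E=\C^\times/q^{\Z}$, Zagier \cite[\S10]{ZG} attached the \textit{elliptic trilogarithm}, which has the two components
\begin{align*}
\LL^E_{3,1}(x)&=\sum_{n\in\Z}\LL_3(q^nx),\\
\LL^E_{3,2}(x)&=\sum_{n\geq0}J_3(q^nx)+\sum_{n\geq1}J_3(q^nx^{-1})+\frac{\log^2|x|\log^2|qx^{-1}|}{4\log|q|}.
\end{align*}
We extend them linearly to divisors. For $\tau$ in the upper half-plane $\mathcal H$ we identify $\C/(\Z+\Z\tau)$ with $\C^\times/e^{2\pi i\tau\Z}$ by $u\mapsto e^{2\pi iu}$.

The Mahler measure $m(f)$ of a Laurent polynomial $f$ is the mean of $\log|f|$ over the unit torus. This paper is concerned with the functions
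\begin{align*}
n_2(s)&=2m\bigl((x+x^{-1})(y+y^{-1})(z+z^{-1})+s^{1/2}\bigr),\\
n_3(s)&=m\bigl((x+x^{-1})^2(y+y^{-1})^2(1+z)^3z^{-2}-s\bigr),\\
n_4(s)&=4m\bigl(x^4+y^4+z^4+1+s^{1/4}xyz\bigr).
\end{align*}
Following the method of Rodriguez Villegas \cite{RV}, Rogers \cite{Rogers} found their $q$-expansions for large $|s|$, and Samart \cite{SamartI} wrote them as Eisenstein-Kronecker series. The main theorem of \cite{Samart} expresses them by the elliptic trilogarithm at torsion points. It is stated for $s\in\R\setminus[0,64]$, for $s\geq108$, and for $s\in\R\setminus[0,256)$, respectively.

Most later work concerns the values at CM points conjectured in \cite{SamartII}; see \cite{ZGQ,GPQ,HY,ZhengI,ZhengIII}. Ringeling \cite{Ringeling} gave a formula of hypergeometric type for $n_2$ on $(0,64)$. Fei \cite{Fei} treated the holomorphic counterpart of the Mahler measure for many families. Zheng \cite{ZhengI,ZhengIII} showed that an Eisenstein-Kronecker formula persists on the closure of a connected region in which the surface avoids the torus. For $n_3$ and $n_4$, however, the surface meets the torus for an open set of parameters, which continuation cannot reach. At one such parameter Zheng \cite{ZhengII} found by numerical integration that the conjectured value of $n_4(81)$ is wrong, and asked for a formula for the true value.

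We shall give formulas for all $s$. Since $n_2(0)=n_3(0)=0$, and $n_4(0)=14\zeta(3)/\pi^2$ by Smyth's evaluation of $m(1+x+y+z)$ \cite[Appendix~1]{Boyd}, we may assume $s\neq0$. For $j=2,3,4$ put $N=4,3,2$ and $\beta_j=16,27,64$, respectively, and
\begin{gather*}
\varphi_j(\tau)=\Bigl(\frac{\eta(\tau)}{\eta(N\tau)}\Bigr)^{24/(N-1)},\qquad s_j=\frac{(\varphi_j+\beta_j)^2}{\varphi_j},\\
\mathcal F_j=\{\tau\in\mathcal H: |\Re\tau|\leq 1/2,\ |\tau|^2\geq 1/N\},
\end{gather*}
where $\eta$ is the Dedekind eta function. Choose $\tau\in\mathcal F_j$ with $s_j(\tau)=s$. If $j=2,4$, let $E=\C/(\Z+2\tau\Z)$ and let $O,P,Q$ be the points $0,1/2,\tau$. If $j=3$, let $E=\C/(\Z+\tau\Z)$ and let $O,P,Q$ be the points $0,1/3,\tau/3$. Define
\begin{equation}\label{E:T}
T_j(s)=\frac{\LL^E_{3,2}(\xi_j)}{(2\pi\Im\tau)^2},
\end{equation}
where $\xi_j$ is the following divisor of degree zero:
\begin{align*}
\xi_2&=8\bigl((P)-(Q)\bigr),\\
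\xi_3&=9\bigl(7(P)+2(O)-3(Q)-3(Q+P)-3(Q-P)\bigr),\\
\xi_4&=8\bigl(2(P)+2(P+Q)-3(Q)-(O)\bigr).
\end{align*}

Let $\mathcal A=\{(u,v)\in\R^2:|u|^{2/3}+|v|^{2/3}<1\}$ be the interior of the astroid. The two exceptional domains are
\[
\Omega_3=\{s:|s|^4<128(\Re s)^3\},\qquad \Omega_4=\{256(u+iv)^4:(u,v)\in\mathcal A\}.
\]
We write $\F_j(z)={}_2F_1(\frac1j,1-\frac1j;1;z)$ and $H_n=\sum_{r=1}^n1/r$. We denote by $z_1(t),z_2(t),z_3(t)$ the roots of $(1+z)^3=tz^2$ in order of decreasing modulus. Finally, with binomial coefficients defined by the gamma function, put
\begin{gather*}
w(a,b)=\Gamma(2a+1)\Gamma(2b+1)\binom{a+b}{b}^3,\\
C_{a,b}(\eps)=\sum_{r=0}^a(-1)^rw(a-r+\eps,b+r),\\
\Phi(u,v)=\sum_{a,b\geq0}\frac{d}{d\eps}\left[C_{a,b}(\eps)\frac{|u|^{2a+2+2\eps}\,v^{2b}}{\Gamma(2a+3+2\eps)\,(2b)!}\right]_{\eps=0},
\end{gather*}
with $\Phi(0,v)=0$. The last series converges on $\mathcal A$. Our main result is the following.

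\begin{theorem}\label{T:Main}
Let $s$ be any nonzero complex number.
\begin{enumerate}
\item[(i)] We have $n_2(s)=T_2(s)$.
\item[(ii)] If $s\notin\Omega_3$, then $n_3(s)=T_3(s)$. If $s\in\Omega_3$, then $n_3(s)>T_3(s)$, and with $\kappa_0=|s|^2/\sqrt{128(\Re s)^3}$,
\begin{equation}\label{E:n3}
n_3(s)=T_3(s)+\frac2\pi\int_{\kappa_0}^1\F_2(1-\kappa^2)\log\Bigl|z_2\Bigl(\frac{s}{16\kappa^2}\Bigr)\Bigr|\,d\kappa.
\end{equation}
\item[(iii)] If $s\notin\Omega_4$, then $n_4(s)=T_4(s)$. If $s=256(u+iv)^4\in\Omega_4$, then $n_4(s)>T_4(s)$, and
\begin{equation}\label{E:n4}
n_4(s)=\frac{14\zeta(3)}{\pi^2}-\frac{24}{\pi^2}\bigl(\Phi(u,v)+\Phi(v,u)\bigr).
\end{equation}
In particular, for $0<s\leq256$,
\begin{multline}\label{E:real}
n_4(s)=\frac{14\zeta(3)}{\pi^2}\\
+\frac{3}{\pi^2}\sum_{n\geq0}\frac{(\frac12)_n^4\,s^{n+\frac12}}{(4n+2)!}\Bigl(H_{4n+2}-2H_{2n}+H_n+\frac14\log\frac{256}{s}\Bigr).
\end{multline}
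\end{enumerate}
\end{theorem}

The equalities $n_j=T_j$ come from continuing Rogers' expansions, in the spirit of \cite{RV,ZhengI,ZhengIII}. They include a trilogarithm formula for $n_2$ on $(0,64)$, a case left open in \cite{Samart}. The main contribution is the evaluation inside the domains, above all \eqref{E:n4} and \eqref{E:real}. The strict inequalities also show that the intervals $[108,128)$ for $n_3$ and $(-16,0)$ for $n_4$ have to be removed from the theorem of \cite{Samart}.

One might hope to recover a trilogarithm formula on $\Omega_j$ by changing the curve or by allowing points of infinite order. This cannot be done.

\begin{theorem}\label{T:No}
Let $j\in\{3,4\}$, let $D\subset\Omega_j$ be an open disc, and let $K_D$ be the field generated by the holomorphic functions on $D$ and their complex conjugates. Then $n_j|_D$ is transcendental over $K_D$. In particular, it is not an algebraic function of $s$, $\bar s$ and finitely many of the quantities $\Im\tau$, $\LL^E_{3,1}(x)$, $\LL^E_{3,2}(x)$, where $E=\C/(\Z+\Z\tau)$ and $\tau,x$ range over holomorphic functions of $s$.
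\end{theorem}

Section~\ref{Sec:T} treats the functions $T_j$, and Section~\ref{Sec:MM} compares them with the Mahler measures. Formulas \eqref{E:n4} and \eqref{E:real} are proved in Section~\ref{Sec:Astroid}, and Theorem~\ref{T:No} in Section~\ref{Sec:No}. Some consequences for $L$-values are given in Section~\ref{Sec:L}.

\section{The functions $T_2$, $T_3$ and $T_4$}\label{Sec:T}
We use some classical facts. The function $s_j$ is a Hauptmodul for the group generated by $\tau\mapsto\tau+1$ and $\tau\mapsto-1/(N\tau)$, and $\mathcal F_j$ is a fundamental domain for this group. Every nonzero value is taken on $\mathcal F_j$, either once or at two boundary points $\tau,-\bar\tau$. Values in $[0,4\beta_j]$ are taken only on the arc $|\tau|^2=1/N$.

The curve $E$ in \eqref{E:T} has modular invariant
\[
\frac{(s-16)^3}{s},\qquad \frac{(\varphi_3+27)(\varphi_3+243)^3}{\varphi_3^3},\qquad \frac{(\varphi_4+16)^3}{\varphi_4}
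\]
in the three cases. These are the invariants of the curves $E_s,F_s,G_s$ of \cite{Samart}, although we shall not need this.

From now on $q=e^{2\pi i\tau}$, $\ell=\log|q|$ and $\Sigma_d=\sum_{n\geq1}n^2\log|1-q^{dn}|$.

\begin{proposition}[{Rogers \cite[Thm.~2.3]{Rogers}}]\label{P:Rogers}
If $\Im\tau$ is sufficiently large, then $n_j(s_j(\tau))$ equals
\begin{equation}\label{E:q}
-\ell+\frac{240}{N^2-1}(N\Sigma_N-\Sigma_1).
\end{equation}
\end{proposition}
Rogers states this in terms of $G(q)=-\ell+240\Sigma_1$. For $j=2$ we have used his relation $G(q)+G(-q)=9G(q^2)-4G(q^4)$. For the agreement of his parameters with our $s_j$, see \cite[\S3]{Samart}.

\begin{lemma}\label{L:T}
For $\tau\in\mathcal F_j$, the right-hand side of \eqref{E:T} equals \eqref{E:q}. In particular, $T_j(s)$ does not depend on the choice of $\tau$.
\end{lemma}
\begin{proof}
For $j=2,4$ the points $O,P,Q,P+Q$ are $1,-1,q,-q$ in $\C^\times/q^{2\Z}$. By the definition and the identity $1+q^n=(1-q^{2n})/(1-q^n)$, the values of $\ell^{-2}\LL^E_{3,2}$ at these points are
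\[
8\Sigma_2,\quad 8\Sigma_4-8\Sigma_2,\quad 2\Sigma_1-8\Sigma_2+\frac\ell8,\quad 10\Sigma_2-8\Sigma_4-2\Sigma_1+\frac\ell8.
\]
For $j=3$ its values at $(O)$, $(P)$ and $(Q)+(Q+P)+(Q-P)$ are
\[
2\Sigma_1,\qquad \Sigma_3-\Sigma_1,\qquad \frac{\Sigma_1}9-\Sigma_3+\frac{\ell}{27}.
\]
Substituting into $\xi_j$ gives \eqref{E:q}, which is invariant under $\tau\mapsto-\bar\tau$.
\end{proof}

\begin{corollary}\label{C:cont}
Let $f$ be continuous on $\C^\times$, harmonic on $\C\setminus[0,4\beta_j]$, and equal to $n_j$ for large $|s|$. Then $f=T_j$.
\end{corollary}
\begin{proof}
Both $f\circ s_j$ and \eqref{E:q} are harmonic in the interior of $\mathcal F_j$, and they agree for large $\Im\tau$. So they agree in the interior, and by continuity at the boundary points where $s_j\neq0$.
\end{proof}

\section{Comparison with Mahler measures}\label{Sec:MM}
Put $A=x+x^{-1}$ and $B=y+y^{-1}$, and let $\langle\,\cdot\,\rangle$ denote the mean over the torus. We apply Jensen's formula in $z$. The contribution of the largest root will turn out to be $T_j$.

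Let $\lambda(k,c)$ be the largest modulus of a root of $X^2+kX+c$. It is continuous, and $\lambda(k,c)\geq\max(|k|/2,|c|^{1/2})$. The two roots have equal modulus only if $k^2=4c\cos^2\theta$ for some real $\theta$. At all other $k$ the larger root is locally holomorphic, so $\log\lambda(k,c)$ is harmonic in $k$. For fixed $A,B\neq0$, Jensen's formula reads
\begin{equation}\label{E:Jensen}
m(Az+k+Bz^{-1})=\log\max\bigl(|A|,|B|,\lambda(k,AB)\bigr).
\end{equation}
The next lemma gives the corresponding facts for the cubic.

\begin{lemma}\label{L:cubic}
If $t\notin[0,27/4]$, then $|z_1(t)|>|z_2(t)|$. Moreover, $|z_2(t)|>1$ if and only if $|t|^4<8(\Re t)^3$.
\end{lemma}
\begin{proof}
The cubic is $z^3+(3-t)z^2+3z+1$. If $|z_1|=|z_2|$, write $z_{1,2}=\alpha e^{\pm i\theta}$ with $\alpha\in\C$ and $\theta\in\R$. Then $z_3=-\alpha^{-2}$ and $|\alpha|\geq1$. The coefficient of $z$ gives $\alpha^3-3\alpha=2\cos\theta$, whose roots all lie in $[-2,2]$. Hence $t=(1+z_3)^3/z_3^2=(\alpha^2-1)^3/\alpha^2$ lies in $[0,27/4]$.

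For $z=e^{-2i\phi}$ with $|\phi|\leq\pi/2$ we have
\begin{equation}\label{E:loop}
(1+z)^3z^{-2}=8e^{i\phi}\cos^3\phi.
\end{equation}
So, as $z$ describes the unit circle, this function describes the boundary of the region $|t|^4<8(\Re t)^3$ once in the negative sense. By the argument principle the cubic has one root in the unit disc for $t$ in that region, and two for $t$ outside its closure. On the boundary $|z_2|\leq1$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}, except for \eqref{E:n4} and \eqref{E:real}]
(i) Replacing both $A$ and $B$ by $AB$ in \eqref{E:Jensen}, we get
\[
n_2(s)=2\langle\log\lambda(s^{1/2},A^2B^2)\rangle.
\]
This is continuous on $\C^\times$ and harmonic off $[0,64]$, so Corollary~\ref{C:cont} applies.

(ii) Put $c=A^2B^2\in[0,16]$. Since $|z_1|\geq1\geq|z_3|$, Jensen's formula gives
\[
n_3(s)=\langle\log|c\,z_1(s/c)|\rangle+\langle\log^+|z_2(s/c)|\rangle.
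\]
The variable $\kappa=|AB|/4$ has density
\[
\frac4{\pi^2}\int_\kappa^1\frac{dr}{\sqrt{(1-r^2)(r^2-\kappa^2)}}=\frac2\pi\F_2(1-\kappa^2)
\]
on $(0,1)$. By Lemma~\ref{L:cubic}, the second mean is therefore zero if $s\notin\Omega_3$. If $s\in\Omega_3$, it is the integral term of \eqref{E:n3}, whose integrand is positive.

In the first mean, $|c\,z_1(s/c)|$ is the largest modulus of a root of $(X+c)^3-sX^2$. It is thus continuous and positive on $\C^\times\times[0,16]$. By Lemma~\ref{L:cubic} its logarithm is harmonic in $s$ off $[0,108]$. As $\Omega_3$ is bounded, Corollary~\ref{C:cont} shows that the first mean is $T_3(s)$.

(iii) Each of the maps
\[
(x,y,z)\mapsto\Bigl(\frac{x^3}{yz},\frac{y^3}{xz},\frac{z^3}{xy},\frac1{xyz}\Bigr),\qquad
(x,y,z)\mapsto\Bigl(xz,\frac zx,\frac yz,\frac1{yz}\Bigr)
\]
is a homomorphism of the torus onto the group of quadruples of unit complex numbers with product $1$. Both therefore carry Haar measure to Haar measure. Hence, with $k=s^{1/4}=4(u+iv)$,
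\begin{equation}\label{E:AB}
n_4(s)=4\langle\log|Az+k+Bz^{-1}|\rangle=4\bigl\langle\log\max\bigl(|A|,|B|,\lambda(k,AB)\bigr)\bigr\rangle.
\end{equation}
The function $4\langle\log\lambda(k,AB)\rangle$ depends only on $s$, because $\lambda(ik,-c)=\lambda(k,c)$. It is continuous on $\C^\times$, harmonic off $[0,256]$, and equal to $n_4(s)$ for $|k|\geq4$. So it is $T_4(s)$, and
\[
n_4(s)-T_4(s)=4\Bigl\langle\log^+\frac{\max(|A|,|B|)}{\lambda(k,AB)}\Bigr\rangle.
\]

Suppose that $|A|>|B|$; the opposite case is symmetric. The integrand is positive exactly when both roots of $Az^2+kz+B$ lie in the open unit disc. By the argument principle, this means that $-k$ is inside the ellipse described by $Az+Bz^{-1}$, that is,
\begin{equation}\label{E:ellipse}
\frac{u^2}{p_1^2}+\frac{v^2}{p_2^2}<1,\qquad p_1=\frac{|A+B|}4,\quad p_2=\frac{|A-B|}4.
\end{equation}
As $(A,B)$ ranges over $(-2,2)^2$ with $|A|\neq|B|$, the pair $(p_1,p_2)$ ranges over all positive pairs with $p_1+p_2<1$. By H\"older's inequality, the infimum of the left-hand side of \eqref{E:ellipse} is $(|u|^{2/3}+|v|^{2/3})^3$. Thus the integrand is positive on a nonempty open set if $(u,v)\in\mathcal A$, and vanishes almost everywhere otherwise.
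\end{proof}

Note that $\Omega_3\cap\R=(0,128)$ and $\Omega_4\cap\R=(-16,256)$. The trilogarithm expressions of \cite{Samart} are real-analytic on the open half-lines considered there and continuous at the included endpoints. The same is true of $T_j$. Since both equal $n_j$ for large $|s|$, they coincide. Hence those expressions are strictly smaller than $n_3$ on $[108,128)$, and strictly smaller than $n_4$ on $(-16,0)$.

\section{The function $n_4$ inside the astroid}\label{Sec:Astroid}
Put $\mu(u,v)=n_4(256(u+iv)^4)$. This function is even in $u$ and in $v$, and it is continuous on $\R^2$ by \eqref{E:AB} and dominated convergence. We shall show that the two sides of \eqref{E:n4} have the same Laplacian and agree on a segment of the $u$-axis.

Let $\theta_1,\theta_2,\theta_3$ be independent uniform angles. In \eqref{E:AB} we may take $A=2\cos(\theta_1-\theta_2)$, $B=2\cos(\theta_1+\theta_2)$ and $z=e^{i\theta_3}$. Then
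\[
Az+Bz^{-1}=4(X+iY),\qquad X=\prod_i\cos\theta_i,\quad Y=\prod_i\sin\theta_i.
\]
The law of $(X,Y)$ is invariant under changes of sign. If $\rho$ denotes its density, then
\begin{equation}\label{E:Poisson}
\Delta\mu=8\pi\rho
\end{equation}
in the sense of distributions.

We first compute $\rho$. That it is an elliptic integral is analogous to Lundqvist's result \cite{Lundqvist} on the Ronkin function of a linear form. The passage from moments to a differential equation for a density, used in Lemma~\ref{L:exp}, follows an idea familiar from the study of short random walks \cite{BSWZ}. We write $\Bt$ for the beta function and
\[
\hat f(a,b)=\int_0^\infty\!\!\int_0^\infty f(U,V)\,U^{a-1}V^{b-1}\,dU\,dV.
\]

\begin{lemma}\label{L:density}
For $U,V>0$ put
\[
R(U,V)=\frac{2\pi\sqrt3}{1-U-V}\F_3\Bigl(1-\frac{27UV}{(1-U-V)^3}\Bigr)
\]
if $U^{1/3}+V^{1/3}<1$, and $R(U,V)=0$ otherwise. Then $\rho(u,v)=\pi^{-3}R(u^2,v^2)$ and $\hat R(a,b)=\Bt(a,b)^3$.
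\end{lemma}
\begin{proof}
The variables $t_i=\cos^2\theta_i$ have density $1/(\pi\sqrt{t_i(1-t_i)})$. Both assertions follow once we show that $R$ is the density of the image of Lebesgue measure on $(0,1)^3$ under $U=\prod t_i$, $V=\prod(1-t_i)$.

Put $r_i=t_i(1-t_{i+1})$, with indices modulo $3$. Then
\begin{equation}\label{E:sigma}
\sigma:=r_1+r_2+r_3=1-U-V,\qquad \varpi:=r_1r_2r_3=UV,
\end{equation}
and
\begin{equation}\label{E:inverse}
t_i=\frac{r_i+U}{1-r_{i+1}},\qquad 1-t_i=\frac{r_{i+2}+V}{1-r_{i+1}}.
\end{equation}
Conversely, let positive numbers $r_i,U,V$ satisfy \eqref{E:sigma}. Then
\[
(r_i+U)(r_i+V)=r_i(1-r_{i+1})(1-r_{i+2}),
\]
so \eqref{E:inverse} defines a point of $(0,1)^3$ which gives back the $r_i$, and hence also $U$ and $V$. Thus $t\mapsto r$ maps the fibre over $(U,V)$ bijectively onto the fibre of $\R_{>0}^3$ over $(\sigma,\varpi)$.

The maps $t\mapsto r$ and $(U,V)\mapsto(\sigma,\varpi)$ both have Jacobian $V-U$. Changing variables separately on $U<V$ and $U>V$, we see that the required density is $g(\sigma,\varpi)$, where $g$ is the density of the image of Lebesgue measure on $\R_{>0}^3$ under $(\sigma,\varpi)$.

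By homogeneity, $g=\sigma^{-1}g_0(27\varpi/\sigma^3)$ with $g_0$ supported in $[0,1]$. Integrating $e^{-\sigma}\varpi^{a-1}$ over $\R_{>0}^3$ gives
\[
\int_0^1h^{a-1}g_0(h)\,dh=\frac{27^a\,\Gamma(a)^3}{\Gamma(3a)}=\frac{2\pi\sqrt3\,\Gamma(a)^2}{\Gamma(a+\frac13)\Gamma(a+\frac23)}.
\]
By termwise integration and Gauss's summation theorem, $2\pi\sqrt3\F_3(1-h)$ has the same moments, so it equals $g_0$. Finally, $27UV<(1-U-V)^3$ is equivalent to $U^{1/3}+V^{1/3}<1$, by the usual factorization of $x^3+y^3+z^3-3xyz$.
\end{proof}

We also need the analogue with two factors. The map
\[
(t_1,t_2)\mapsto(U,V)=\bigl(t_1t_2,(1-t_1)(1-t_2)\bigr)
\]
is two-to-one off the diagonal. Its Jacobian is $t_1-t_2$, whose square is
\[
\delta(U,V)=\bigl((1-\sqrt U)^2-V\bigr)\bigl((1+\sqrt U)^2-V\bigr).
\]
So the image of Lebesgue measure on $(0,1)^2$ has density $2/\sqrt\delta$ on $\sqrt U+\sqrt V<1$. For $0<U<1$ and $Z>0$ put
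\begin{equation}\label{E:W}
W(U,Z)=\int_0^{(1-\sqrt U)^2}\!\!\frac{dV}{\sqrt{V(V+Z)\delta(U,V)}}=\frac{\pi}{\sqrt S}\F_2\Bigl(1-\frac{4Z\sqrt U}{S}\Bigr),
\end{equation}
where $S=(1+\sqrt U)^2((1-\sqrt U)^2+Z)$. The second equality is the standard reduction of a complete elliptic integral. Put $W=0$ for $U\geq1$. Integrating first in $Z$, we find
\begin{equation}\label{E:What}
\hat W(a,b)=\tfrac12\Bt(a,b)^2\Bt(b,\tfrac12-b)\qquad(\Re a>0,\ 0<\Re b<\tfrac12).
\end{equation}

\begin{lemma}\label{L:exp}
For $0<U,V<1/8$,
\begin{align*}
R(U,V)&=-3\sum_{a,b\geq0}(\partial_a+\partial_b)\left[\binom{a+b}b^3U^aV^b\right],\\
W(U,V)&=-\frac12\sum_{a,b\geq0}(-1)^b(\partial_a+2\partial_b)\left[\binom{a+b}b^2\frac{\Gamma(b+\frac12)}{\sqrt\pi\,\Gamma(b+1)}U^aV^b\right].
\end{align*}
\end{lemma}
\begin{proof}
All four expressions are real-analytic on the square. So we may let $V$ lie in a compact subinterval and take $U$ small.

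Let $(f,d)$ be $(R,3)$ or $(W,2)$. By Lemma~\ref{L:density} and \eqref{E:What}, we have $a^d\hat f(a,b)=(a+b)^d\hat f(a+1,b)$. With $\vartheta_U=U\partial_U$ and $\vartheta_V=V\partial_V$, uniqueness of the Mellin transform gives
\begin{equation}\label{E:PDE}
\vartheta_U^df=(\vartheta_U+\vartheta_V)^d(Uf).
\end{equation}
This holds for distributions on the open quadrant, and so pointwise where $f$ is smooth.

The corresponding series satisfies \eqref{E:PDE} too. Indeed, if $c(a,b)$ is the expression in square brackets, then
\[
\vartheta_U^dc(a,b)=a^dc(a,b)=(\vartheta_U+\vartheta_V)^d\bigl(Uc(a-1,b)\bigr)
\]
identically in $a,b$, and $a^dc(a,b)$ vanishes with its first derivatives at $a=0$.

Near $h=0$, the function $\F_j(1-h)$ differs from $\pi^{-1}\sin(\pi/j)\F_j(h)\log(\beta_j/h)$ by a holomorphic function vanishing at $0$. Hence $f$, like the series, has a convergent expansion
\[
\sum_{n\geq0}U^{n/2}\bigl(f_n(V)+g_n(V)\log U\bigr)
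\]
with analytic coefficients. For $n\geq1$ the operator $\vartheta_U$ is invertible on terms of index $n$. So \eqref{E:PDE} determines every term from the one with $n=0$. For $R$ and $W$ that term is
\[
\frac3{1-V}\log\frac{(1-V)^3}{UV}\qquad\text{and}\qquad\frac1{\sqrt{1+V}}\log\frac{4(1+V)}{V\sqrt U}.
\]
For the two series it is, with $\psi=\Gamma'/\Gamma$,
\begin{gather*}
-3\sum_{b\geq0}V^b\bigl(\log(UV)+3H_b\bigr),\\
-\sum_{b\geq0}\frac{(\frac12)_b}{b!}(-V)^b\Bigl(\log\frac{V\sqrt U}4+\psi(b+\tfrac12)-\psi(\tfrac12)\Bigr).
\end{gather*}
These agree with the previous two, as one sees by differentiating the binomial series with respect to its exponent.
\end{proof}

The last ingredient is an evaluation of $C_{n,0}$. Its double zero for odd $n$ is the reason why no nonconstant harmonic term appears in \eqref{E:n4}.

\begin{lemma}\label{L:Dixon}
\begin{enumerate}
\item[(i)] For an integer $n\geq0$ and $\nu=n+\eps$,
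\[
C_{n,0}(\eps)=\frac{16^\nu\cos^2(\pi\nu/2)}{\pi^2\cos\pi\nu}\,\Gamma\Bigl(\frac{\nu+1}2\Bigr)^4+O(\eps^2).
\]
\item[(ii)] We have $\Phi(u,v)=u^2\bigl(\Phi_1(u,v)\log|u|+\Phi_2(u,v)\bigr)$, where $\Phi_1,\Phi_2$ are power series in $u^2,v^2$ converging absolutely on $\mathcal A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have
\[
(-1)^rw(\nu-r,r)=\Gamma(2\nu+1)\frac{(-\nu)_r^2(\frac12)_r}{r!^2(\frac12-\nu)_r}.
\]
The sum of the right-hand side over all $r\geq0$ converges uniformly for complex $\nu$ near $n$, and the terms with $r>n$ have a double zero at $\nu=n$. By Dixon's theorem \cite[Thm.~3.4.1]{AAR},
\[
{}_3F_2\bigl(-\nu,-\nu,\tfrac12;1,\tfrac12-\nu;1\bigr)=\frac{\Gamma(1-\frac\nu2)\Gamma(\frac{1+\nu}2)\Gamma(\frac12-\nu)}{\sqrt\pi\,\Gamma(1-\nu)\Gamma(1+\frac\nu2)\Gamma(\frac{1-\nu}2)}.
\]
Now (i) follows from the duplication and reflection formulas.

(ii) Let $a,b\geq0$ be integers and $n=a+b$. We claim that
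\begin{equation}\label{E:bound}
|C_{a,b}(0)|+|C_{a,b}'(0)|\ll(n+1)^2w(a,b).
\end{equation}
We have $w(a,b)=w(b,a)$ and $|\partial_aw|\ll w\log(n+2)$. Also
\[
\frac{w(a-1,b+1)}{w(a,b)}=\frac{a^2}{2a-1}\cdot\frac{2b+1}{(b+1)^2}\leq1\qquad(1\leq a\leq b+1).
\]
If $a\leq b$, each term of $C_{a,b}(0)$ is therefore at most $w(a,b)$ in size, and \eqref{E:bound} follows. If $a>b$, write
\[
(-1)^bC_{a,b}(\eps)=C_{n,0}(\eps)-\sum_{r<b}(-1)^rw(n-r+\eps,r),
\]
and note that $w(n-r,r)\leq w(a,b)$ for $r\leq b$. By (i), $C_{n,0}$ has a double zero at $0$ if $n$ is odd. If $n$ is even, then
\[
C_{n,0}(0)=\bigl(n!/(n/2)!\bigr)^4\leq(2n)!=w(n,0),
\]
and the logarithmic derivative at $0$ is $O(\log(n+2))$. This proves \eqref{E:bound}.

So the coefficients of $u^{2a}v^{2b}$ in $\Phi_1$ and $\Phi_2$ are $O\bigl((n+1)^3\binom nb^3\bigr)$. Since
\[
\sum_{a+b=n}\binom nb^3u^{2a}v^{2b}\leq\bigl(|u|^{2/3}+|v|^{2/3}\bigr)^{3n},
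\]
both series converge on $\mathcal A$.
\end{proof}

\begin{proof}[Proof of \eqref{E:n4} and \eqref{E:real}]
Put $\Psi(u,v)=-\frac{24}{\pi^2}(\Phi(u,v)+\Phi(v,u))$.

\textit{Step 1: $\mu-\Psi$ is harmonic on $\mathcal A$.} Let
\[
e_{a,b}=\frac{|u|^{2a+2\eps}v^{2b}}{\Gamma(2a+1+2\eps)(2b)!},
\]
so that $\Phi=\sum\partial_\eps[C_{a,b}\,e_{a+1,b}]_{\eps=0}$. With $e_{a,-1}=0$ and $C_{-1,b}=0$, we have
\[
\Delta e_{a+1,b}=e_{a,b}+e_{a+1,b-1},\qquad C_{a,b}+C_{a-1,b+1}=w(a+\eps,b).
\]
Hence, off the axes,
\[
\Delta\Phi=\sum_{a,b\geq0}\partial_a\left[\binom{a+b}b^3|u|^{2a}|v|^{2b}\right].
\]
By Lemmas~\ref{L:density} and \ref{L:exp}, $\Delta\Psi=8\pi\rho$ for small $u,v\neq0$. By analyticity this holds in each open quadrant of $\mathcal A$. By Lemma~\ref{L:Dixon}(ii), $\Psi$ is $C^1$ with locally integrable second derivatives, so the equation holds for distributions on $\mathcal A$. Now \eqref{E:Poisson} and Weyl's lemma show that $\mu-\Psi$ is harmonic.

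\textit{Step 2: $\mu(u,0)-\mu(0,0)=\Psi(u,0)$ for small $u>0$.} Fix $A,B$ with $|A|\neq|B|$, and let $k=4u\geq0$. By \eqref{E:ellipse}, the quantity \eqref{E:Jensen} is constant for $k\leq|A+B|$. For larger $k$ it equals $\log\frac12(k+\sqrt{k^2-4AB})$, whose derivative is $(k^2-4AB)^{-1/2}$. The variables
\[
U=\frac{(A+B)^2}{16}=t_1t_2,\qquad V=\frac{(A-B)^2}{16}=(1-t_1)(1-t_2)
\]
have joint density $2/(\pi^2\sqrt{UV\delta})$, and $k^2-4AB=16(u^2-U+V)$. By \eqref{E:AB} and Tonelli's theorem,
\[
\mu(u,0)-\mu(0,0)=\frac8{\pi^2}\int_0^u\int_0^{p^2}W(U,p^2-U)\frac{dU}{\sqrt U}\,dp.
\]

For $u^2<1/8$ we insert the absolutely convergent series of Lemma~\ref{L:exp} and integrate termwise. By the beta integral and the duplication formula, the double integral of its bracket is $2\gamma(a,b)$, where
\[
\gamma(a,b)=\frac{w(a,b)\,u^{2a+2b+2}}{\Gamma(2a+2b+3)}.
\]
Put $d_n=\sum_{a+b=n}(-1)^b\partial_a\gamma(a,b)$. This is the term of index $(n,0)$ in $\Phi(u,0)$. As $\gamma$ is symmetric, the same sum with $\partial_b$ in place of $\partial_a$ is $(-1)^nd_n$. By Lemma~\ref{L:Dixon}(i), $d_n=0$ for odd $n$. Therefore
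\[
\mu(u,0)-\mu(0,0)=-\frac8{\pi^2}\sum_{n\geq0}\bigl(1+2(-1)^n\bigr)d_n=-\frac{24}{\pi^2}\Phi(u,0)=\Psi(u,0).
\]

\textit{Step 3.} The harmonic function $\mu-\Psi$ is even in $v$ and constant on a segment of the $u$-axis. Its gradient vanishes on that segment, so it is constant on $\mathcal A$. The constant is $n_4(0)=14\zeta(3)/\pi^2$, which proves \eqref{E:n4}.

For $s=256u^4\in(0,256)$, Lemma~\ref{L:Dixon}(i) gives
\[
d_{2n}=\frac1{32\pi^2}\frac{d}{dz}\left[\frac{\Gamma(z)^4s^z}{\Gamma(4z+1)}\right]_{z=n+\frac12}.
\]
Since $\psi(n+\frac12)-\psi(4n+3)=2H_{2n}-H_n-H_{4n+2}-\log4$, this yields \eqref{E:real}. By Stirling's formula the terms of \eqref{E:real} are $O(n^{-5/2}\log n)$ uniformly on $[1,256]$, so it also holds at $s=256$.
\end{proof}

\section{Independence from the elliptic trilogarithm}\label{Sec:No}
The obstruction to a trilogarithm formula is that the Laplacian of $n_j$, viewed as a function of $s$, has a logarithmic singularity which moves with $\bar s$.

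\begin{proof}[Proof of Theorem~\ref{T:No}]
We may shrink $D$ freely. Use the coordinate $z=s/128$ if $j=3$, and $z=u+iv$ with $uv\neq0$ if $j=4$. Put
\[
h_3(z,t)=\frac{8z^2t^2}{(z+t)^3},\qquad h_4(z,t)=-\frac{27(z^2-t^2)^2}{16(1-zt)^3},
\]
and $f(z,t)=\F_{j-1}(1-h_j(z,t))$.

By \eqref{E:loop}, $\Delta n_3$ is $2\pi$ times the density of $\kappa^2e^{i\phi}\cos^3\phi$, where $\phi$ is uniform on $(-\pi/2,\pi/2)$ and $\kappa$ is as in Section~\ref{Sec:MM}. Passing to polar coordinates, and using Lemma~\ref{L:density} for $j=4$, we obtain
\[
\Delta n_3=\frac{2f(z,\bar z)}{\pi(\Re z)^{3/2}},\qquad \Delta n_4=\frac{16\sqrt3\,f(z,\bar z)}{\pi(1-|z|^2)}.
\]
In particular, $n_j$ is real-analytic on $D$.

Suppose that $n_j$ is algebraic over $K_D$. This field is closed under differentiation, so $f(z,\bar z)$ is algebraic over it too. Thus $\sum_ic_i(z,\bar z)f(z,\bar z)^i=0$, where the $c_i(z,t)=\sum_lp_{il}(z)q_{il}(t)$ are finite sums of products of holomorphic functions, not all zero. The relation persists with $\bar z$ replaced by an independent variable $t$. Hence, for all but countably many $t$ in some disc, the germ $f_t=f(\cdot,t)$ is algebraic over the finitely generated field $\C(p_{il})$. We obtain a contradiction by choosing among these $t$ an infinite sequence with $f_{t_1},f_{t_2},\dots$ algebraically independent.

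Given $t_1,\dots,t_{n-1}$, choose $t\notin\{0,\pm i\}$ such that $h_j(-t,t_l)\notin\{0,1,\infty\}$ for $l<n$. Then all branches of $f_{t_1},\dots,f_{t_{n-1}}$ are holomorphic at $z=-t$.

The function $f_t$ satisfies the pullback of a hypergeometric equation under the nonconstant rational map $h_j(\cdot,t)$. At $z=-t$ this map has a pole if $j=3$ and a zero if $j=4$. The hypergeometric equation has equal exponents at the image point, namely $\frac12,\frac12$ or $0,0$. So the local monodromy at $-t$ is a nontrivial Jordan block. The monodromy group of the pullback has finite index in the hypergeometric group, which is Zariski dense in $\mathrm{SL}_2$, and so it acts irreducibly. Hence some branch of $f_t$ is not an eigenvector of the local monodromy. Circling $-t$ produces infinitely many branches from it while fixing the continuations of $f_{t_1},\dots,f_{t_{n-1}}$. So $f_t$ is transcendental over the field which these generate, and we may take $t_n=t$.

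For the last assertion, let $\tau$ and $x$ be holomorphic in $s$. On a smaller disc each $q^nx$ is either constant or never of modulus $1$. Use $\LL_3(z)=\LL_3(1/z)$ and expand $\log|q^nx|=n\log|q|+\log|x|$. Then $\LL^E_{3,1}(x)$ and $\LL^E_{3,2}(x)$ become polynomials in $\log|x|$ and $(\log|q|)^{\pm1}$ whose coefficients are real parts of holomorphic functions. So they lie in $K_D$, as does $\Im\tau$.
\end{proof}

Theorem~\ref{T:No} does not exclude identities at isolated points or along curves. Nor does it treat elliptic curves depending on both $s$ and $\bar s$.

\section{Consequences for special values of $L$-functions}\label{Sec:L}
Let $M_7,M_8,M_{12}$ be the values $L'(g,0)$ for the weight $3$ newforms
\[
\eta(\tau)^3\eta(7\tau)^3,\qquad \eta(\tau)^2\eta(2\tau)\eta(4\tau)\eta(8\tau)^2,\qquad \eta(2\tau)^3\eta(6\tau)^3.
\]

\begin{corollary}
\begin{enumerate}
\item[(i)] The conjecture $n_4(81)=40M_7$ of \cite[Table~6]{SamartII} is false. We have $n_4(81)>40M_7$, and
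\[
n_4(81)=\frac{14\zeta(3)}{\pi^2}+\frac{27}{\pi^2}\sum_{n\geq0}\frac{(\frac12)_n^4\,81^n}{(4n+2)!}\Bigl(H_{4n+2}-2H_{2n}+H_n+\log\frac43\Bigr).
\]
\item[(ii)] We have $n_3(108)>15M_{12}$.
\item[(iii)] We have
\[
\sum_{n\geq0}\frac{(\frac12)_n^4\,256^n}{(4n+2)!}\bigl(H_{4n+2}-2H_{2n}+H_n\bigr)=\frac{5\pi^2}6M_8-\frac7{24}\zeta(3).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The parameter $81$ corresponds to $\tau=(-1+\sqrt{-7})/4\in\mathcal F_4$, where \eqref{E:q} equals $40M_7$; see \cite{Fei} and \cite[\S3]{ZhengII}. For $|s|\geq4\beta_j$ the function $T_j$ is given by the ${}_5F_4$ series of \cite[Prop.~2.2]{Rogers}, by harmonic continuation and continuity. The two evaluations in \cite[Cor.~2.6]{Rogers} therefore say that $T_3(108)=15M_{12}$ and $T_4(256)=40M_8$. Now apply Theorem~\ref{T:Main}.
\end{proof}

The formula in (i) gives $4.16553\ldots$, in agreement with the value $4.16553499\ldots$ which Zheng \cite{ZhengII} obtained by numerical integration, whereas $40M_7=4.10686\ldots$. Two more parameters of Samart's table, listed as open in \cite{ZhengIII}, lie in $\Omega_4$:
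\begin{gather*}
\tfrac12(-192303+85995\sqrt5)\approx-6.17,\\
1207368-853632\sqrt2-697680\sqrt3+493272\sqrt6\approx-2.45.
\end{gather*}
At both of them $n_4$ is given by \eqref{E:n4} and strictly exceeds the Eisenstein-Kronecker value $T_4$. We do not know whether any of these three Mahler measures can be expressed through other $L$-values.

\end{document}
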